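# FOLIATING STEIN MANIFOLDS BY COMPLETE HOLOMORPHIC DISCS THROUGH DISCRETE SETS

Claude

*Autonomous unpublished manuscript*

**Abstract** Let $X$ be a connected Stein manifold of dimension at least two with a Riemannian metric, and let $Z\subset X$ be a discrete set, partitioned in any way. We show that $X$ has a nonsingular holomorphic foliation by complete, properly embedded discs which induces the given partition of $Z$.

## 1. The result

Denote by $\Delta$ the open unit disc in $\mathbb C$. Let $X$ be a complex manifold with a Riemannian metric. A *complete disc* in $X$ is the range of a proper holomorphic embedding $\Delta\to X$ which takes every divergent path in $\Delta$ to a path of infinite length. Discrete sets are understood to be closed.

Globevnik [G3] proved that every discrete subset of the ball of $\mathbb C^2$ lies on a complete disc. This was extended to curves of any topology in [AG], and to pseudoconvex Runge domains in $\mathbb C^2$ in [AF2]. In a general Stein manifold there are proper discs through a given discrete set, immersed in dimension two and embedded in higher dimensions [D].

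A second line of work concerns foliations. The ball is foliated by complete discs [AF1], and so is every hyperbolic pseudoconvex Runge domain in $\mathbb C^n$, $n\ge2$ (see [AF3]). These constructions use automorphisms of $\mathbb C^n$ and do not pass leaves through prescribed sets. A Stein manifold $X$ of dimension $n\geq 2$ has a foliation by closed complete curves if there is a bundle epimorphism $TX\to X\times\mathbb C^{n-1}$ ([AF3], see also [A]), but the topology of these curves is not controlled.

Here we replace the ball by an arbitrary Stein manifold, the single disc by a foliation, and the set $Z$ by a set with a partition.

**THEOREM 1.1** *Let $X$ be a connected Stein manifold of dimension $n\ge 2$ with a Riemannian metric. Let $Z\subset X$ be a discrete set with an equivalence relation. There is a holomorphic vector field $V$ on $X$, without zeros, such that*

*(i) every leaf of $V$ is a complete disc,*

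*(ii) two points of $Z$ lie on the same leaf if and only if they are equivalent.*

*Moreover, one may prescribe a finite jet of $V$ at each $z\in Z$, provided that $V(z)\neq0$.*

When all points of $Z$ are equivalent, one leaf contains $Z$. Thus the theorem strengthens [G3] even for the ball of $\mathbb C^2$.

There is no hypothesis on $TX$. For each $n\ge4$ there are Stein manifolds with no holomorphic submersion to $\mathbb C^{n-1}$ [F, Theorem I], so in general the foliation cannot come from such a submersion. In dimension two it can.

**THEOREM 1.2** *Let $X$ and $Z$ be as above, with $n=2$. At each $z\in Z$ prescribe a finite jet of a function with nonzero differential, in such a way that the values at equivalent points agree. There is a holomorphic function $f$ on $X$ with these jets and without critical points, such that every component of every level set of $f$ is a complete disc, and two points of $Z$ lie on the same component if and only if they are equivalent.*

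It would not suffice to assume that each equivalence class is discrete. Indeed, suppose that the classes are pairs which form a dense subset of $X\times X$. By (ii), the union of the leaves meeting a nonempty open set is then open and dense, and Baire's theorem gives a dense leaf.

## 2. Preliminaries

We regard $X$ as a closed submanifold of some $\mathbb C^m$. Distance, length and area are Euclidean unless stated otherwise. A *Runge set* is a compact $\mathcal O(X)$-convex set, that is, a polynomially convex compact subset of $X$. We use the following standard facts about a Runge set $K$.

(R1) $K$ has a basis of Stein neighbourhoods, and a basis of Runge neighbourhoods $\{\rho\le c\}$ where $\rho$ is a smooth plurisubharmonic exhaustion function. Functions and vector fields holomorphic near $K$ can be approximated near $K$ by global ones.

(R2) If $K$ is the disjoint union of compact sets $A$ and $B$, then both are Runge, and so is $A'\cup B$ for every Runge set $A'\subset A$.

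(R3) If a holomorphic map $\Phi$ is close enough to the identity on a fixed neighbourhood of $K$, then $\Phi(K)$ is Runge.

(R4) If $U\supset K$ is a connected Stein open set, then $U\setminus K$ is connected.

Both (R2) and (R3) follow from the Oka–Weil theorem. In (R4) one uses $n\ge2$.

We quote three results. The first is due to Globevnik [G1]; see also [AGL], and [AF3, Section 2] for this formulation. Intersecting these sets with $X$ is an idea from [G2].

**LEMMA 2.1** *Given $0<r<R$ and $\ell<\infty$, there is a compact set $T\subset\{r<|x|<R\}\subset\mathbb C^m$ such that $T\cup\{|x|\le r\}$ is polynomially convex and every path from $\{|x|\le r\}$ to $\{|x|\ge R\}$ which misses $T$ has length at least $\ell$.*

The second is Forstnerič's splitting lemma [F, Theorem 4.1].

**LEMMA 2.2** *Let $A,B\subset X$ be compact sets such that $A\cup B$ is Runge and $\overline{A\setminus B}\cap\overline{B\setminus A}=\emptyset$. Let $\Psi_N$ be injective holomorphic maps converging uniformly to the identity on a neighbourhood of $A\cap B$. For large $N$ there are injective holomorphic maps $\alpha_N,\beta_N$, converging uniformly to the identity on fixed neighbourhoods of $A$ and $B$ respectively, such that $\alpha_N=\Psi_N\circ\beta_N$ on a fixed neighbourhood of $A\cap B$.*

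The third is Stolzenberg's theorem [S].

**LEMMA 2.3** *Let $K$ be Runge and let $\Lambda\subset X$ be a finite union of smooth compact arcs such that $\check H^1(K\cup\Lambda;\mathbb Z)\to\check H^1(K;\mathbb Z)$ is injective. Then $K\cup\Lambda$ is Runge. Every continuous function on $K\cup\Lambda$ whose restriction to $K$ is a uniform limit of polynomials is itself such a limit.*

Small errors in interpolation will be corrected as follows.

**LEMMA 2.4** *Fix a compact set $Q\subset X$, a finite set $F\subset X$ and $k\in\mathbb N$. Every family of $k$-jets of maps at the points of $F$ which is close enough to that of the identity is realized by an injective holomorphic map $\theta$ from a fixed neighbourhood of $Q\cup F$ to $X$. The map $\theta$ tends to the identity as the jets do.*

**Proof** Take a finite dimensional space of holomorphic vector fields on $X$ which realizes all $k$-jets of fields on $F$. Assign to a small field the $k$-jets on $F$ of its time-one map. This assignment is a submersion at $0$. ∎

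We shall use the topology of leaves throughout. A *leaf disc* is a subset of a leaf homeomorphic to $\overline\Delta$. If $K$ is a compact set and $x\in K$, we denote by $K[x]$ the component containing $x$ of the intersection of $K$ with the leaf through $x$. We call a vector field $V$ *simple on $K$* if it is holomorphic and without zeros near $K$, and every $K[x]$ lies in the interior of a leaf disc. It is then simple on every compact subset of $K$.

The following is a fact of plane topology (Zoretti's theorem).

(2.1) Let $\Gamma$ be a component of a closed subset $S$ of a leaf. Suppose that $\Gamma$ lies in the interior of a leaf disc and does not separate this interior. Then every neighbourhood of $\Gamma$ in the leaf contains a leaf disc $D$ with $\Gamma\subset\operatorname{Int}D$ and $bD\cap S=\emptyset$.

If $V$ is simple on a Runge set $K$, the maximum principle shows that (2.1) applies to each $K[x]$. So for Runge sets simplicity depends only on the germ of $V$ along $K$.

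We say that sets $\Gamma_\nu$ *tend into* $K$ if every neighbourhood of $K$ contains all but finitely many of them.

**LEMMA 2.5** *Let $V$ be simple on a Runge set $K$ and let holomorphic fields $V_\nu$ converge to $V$ uniformly on a neighbourhood of $K$. Let $\Gamma_\nu$ be a closed connected subset of a leaf of $V_\nu$. Suppose that the $\Gamma_\nu$ tend into $K$ and contain points $x_\nu\to x$. Then*

*(i) given a neighbourhood of $K$, for large $\nu$ it contains a leaf disc of $V_\nu$ with $\Gamma_\nu$ in its interior,*

*(ii) every limit point of a sequence $y_\nu\in\Gamma_\nu$ belongs to $K[x]$,*

*(iii) if compact sets $E_\nu$ tend into a compact set $E$, then $\limsup\operatorname{area}(E_\nu\cap\Gamma_\nu)\le\operatorname{area}(E\cap K[x])$.*

**Proof** Take a leaf disc $D\supset K[x]$ with $bD\cap K=\emptyset$. It has a simply connected neighbourhood in its leaf. By continuous dependence of solutions of differential equations and the monodromy theorem, for large $\nu$ there is a holomorphic embedding $\varphi_\nu$ of a fixed neighbourhood of $D$ into a leaf of $V_\nu$, such that $\varphi_\nu(x)=x_\nu$ and $\varphi_\nu$ converges to the inclusion. We call these maps *lifts* of $D$.

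For large $\nu$ the set $\Gamma_\nu$ misses $\varphi_\nu(bD)$, so $\Gamma_\nu\subset\varphi_\nu(\operatorname{Int}D)$. Since $D$ can be taken arbitrarily close to $K[x]$, all three claims follow. ∎

## 3. Outline of the proof

We construct simple fields on larger and larger Runge sets. Simplicity will make the leaves of the limit simply connected. The remaining properties are recorded by four types of *conditions* on a pair $(V,K)$. Here $E,E'$ are compact, $U$ is open and $c>0$.

- $\mathrm A(E,c)$: $\ \sup_{x\in K}\operatorname{area}(E\cap K[x])<c$.
- $\mathrm S(E,E')$: no $K[x]$ meets both $E$ and $E'$.
- $\mathrm L(z,z',U)$: the points $z,z'$ are joined by a path in a leaf which stays in $K\cap U$.
- $\mathrm J(z)$: $V$ has the prescribed jet at the point $z\in Z$.

If no jet is prescribed at $z$, choose one. Conditions A and S persist when $K$ is made smaller. A list of conditions has *data in $K$* if all its sets $E,E'$ and points $z,z'$ lie in $K$.

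Given a finite list $\mathcal C$, form $\mathcal C^\varepsilon$ by keeping only the conditions A and S, replacing each set by its closed $\varepsilon$-neighbourhood, and replacing each $c$ by $c-\varepsilon$.

**LEMMA 3.1** *Let $V$ be simple on a Runge set $K$ and holomorphic on a neighbourhood $O$ of $K$, and let $(V,K)$ satisfy a finite list $\mathcal C$. There is an $\varepsilon>0$ with the following property. If $V'$ is holomorphic with $|V'-V|<\varepsilon$ on $O$, and if $K'$ is a Runge set in the $\varepsilon$-neighbourhood of $K$, then $V'$ is simple on $K'$ and $(V',K')$ satisfies $\mathcal C^\varepsilon$.*

**Proof** Counterexamples for $\varepsilon=1/\nu$ would have a subsequence contradicting Lemma 2.5. ∎

Lemma 2.5 also shows that a simple field on a Runge set $K$ satisfies $\mathrm A(K,c)$ for some $c$. The margin in $\mathcal C^\varepsilon$ is used through the following observation.

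(3.1) Suppose that $\mathcal C^\varepsilon$ has data in the interior of a compact set $K^+\subset K'$, and that $(V',K')$ satisfies $\mathcal C^\varepsilon$. If $\Phi$ is biholomorphic near $K'$ and close enough to the identity on $K^+$, then $(\Phi_*V',\Phi(K'))$ satisfies the conditions A and S of $\mathcal C$. The closeness required does not depend on $V'$ or $K'$.

Let $K_0$ be a nonempty Runge set missing $Z$ and let $V_0$ be simple on $K_0$. For instance, $K_0$ may be a point. Choose regular values $R_1<R_2<\cdots\to\infty$ of $|x|$ on $X$ which are not taken on $Z$. Take $R_1$ so large that $K_0$ lies in one component $U_j$ of $X\cap\{|x|<R_j\}$ for each $j\geq1$. The sets $K_j=\overline{U_j}$ are Runge and exhaust $X$. Choose
$$\ell_j\ge2^jR_{j+1}\tag{3.2}$$
so large that every path in $K_j$ of Euclidean length at least $\ell_j$ has length at least $j$ in the given metric.

We shall construct fields $V_j$, compact sets $T_j\subset U_j$ and finite lists $\emptyset=\mathcal C_0\subset\mathcal C_1\subset\cdots$ such that the following hold for $j\ge1$.

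(3.3) $V_j$ is simple on $K_j$, the list $\mathcal C_j$ has data in $K_j$, and $(V_j,K_j)$ satisfies $\mathcal C_j$.

(3.4) For $z,z'\in Z\cap K_j$ the list $\mathcal C_j$ contains $\mathrm J(z)$. It contains $\mathrm L(z,z',U_j)$ if $z,z'$ are equivalent, and $\mathrm S(\{z\},\{z'\})$ if they are not.

(3.5) $\mathcal C_j$ contains $\mathrm S(K_{j-1},T_j)$, and $\mathrm A(K_j,c_j)$ for some $c_j$.

(3.6) Every path in $K_j\setminus T_j$ from $K_{j-1}$ to $bK_j$ has length at least $\ell_j$.

At each step $V_j$ can be taken as close to $V_{j-1}$ on $K_{j-1}$ as we wish. In particular, the proof also shows that the field in Theorem 1.1 can be chosen to approximate $V_0$ on $K_0$.

## 4. Completion of the proof with $V_j$ satisfying (3.3)–(3.6)

Apply Lemma 3.1 to $(V_j,K_{j-1})$ with $O=U_j$. If the later approximations are close enough, then $V_j$ converges uniformly on compacta to a field $V$ which is simple on every $K_j$ and satisfies there all conditions A and S of all the lists. In particular, $V$ has no zeros. Clearly it has the prescribed jets.

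The leaf $\Sigma$ of $V$ through $x$ is the increasing union of the sets $K_j[x]$. Each loop in $\Sigma$ lies in one of them, and hence in a leaf disc. So $\Sigma$ is simply connected. By (3.5), $\operatorname{area}(\Sigma\cap K_j)\le c_j$ for all $j$. Therefore $\Sigma$ has only finitely many plaques in each small flow box, and so it is properly embedded.

By the conditions S, inequivalent points of $Z$ lie on different leaves. If $z,z'\in Z\cap K_i$ are equivalent, then for each $j\ge i$ they are joined by a path in $K_i$ lying in a leaf of $V_j$. By Lemma 2.5(ii) they lie on the same leaf of $V$.

By (3.5), a leaf which meets $K_{j-1}$ misses $T_j$. A divergent path in $\Sigma$ starts in $K_{j-1}$ for all large $j$ and reaches $bK_j$. By (3.6) its length in the given metric is at least $j$. So $\Sigma$ is complete.

It remains to exclude a biholomorphic map $\varphi\colon\mathbb C\to\Sigma$. Suppose that there is one. For large $j$ let $t_j$ be the largest $t$ with $\varphi(t\overline\Delta)\subset K_j$. The numbers $t_j$ increase strictly to infinity. Some radius of $t_j\overline\Delta$ is mapped to a path from $K_{j-1}$ to $bK_j$. By (3.6) and the Cauchy estimates,
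$$\ell_j\le \frac{t_jR_{j+1}}{t_{j+1}-t_j}.$$
Now (3.2) gives $t_{j+1}\le(1+2^{-j})t_j$, so the sequence $t_j$ is bounded, a contradiction. Hence $\Sigma$ is biholomorphic to $\Delta$.

## 5. The induction

Say that $(V,K)$ *fits* $Z$ if $V$ has the prescribed jets on $Z\cap K$, equivalent points of $Z\cap K$ are joined by leaf paths in $K$, and inequivalent ones lie in different sets $K[x]$. The induction rests on two lemmas.

**LEMMA 5.1** *Let $U\subset\subset X$ be a connected Stein open set and let $K\subset U$ be a nonempty Runge set. Let $V$ be simple on $K$. Suppose that $(V,K)$ fits $Z$ and satisfies a finite list $\mathcal C$ with data in $K$. Then there are a Runge set $K^*$ with $K\cup(Z\cap U)\subset K^*\subset U$ and a field $V^*$, simple on $K^*$ and arbitrarily close to $V$ on $K$, such that $(V^*,K^*)$ fits $Z$ and satisfies $\mathcal C$.*

**LEMMA 5.2** *Let $K,K'$ be nonempty Runge sets with $K\subset\operatorname{Int}K'$. Let $V$ be simple on $K$ and let $(V,K)$ satisfy a finite list $\mathcal C$ with data in $K$. Then there is a field $V'$, simple on $K'$ and arbitrarily close to $V$ on $K$, such that $(V',K')$ satisfies $\mathcal C$.*

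Grant these lemmas, and suppose that $V_{j-1}$ and $\mathcal C_{j-1}$ have been constructed. Apply Lemma 5.1 with $K=K_{j-1}$ and $U=U_j$ to get $(V^*,K^*)$. Choose $r<R_j$ with $K^*\subset\{|x|<r\}$. Take $T$ from Lemma 2.1 for $r,R_j,\ell_j$, and put $T_j=T\cap K_j$. Then (3.6) holds, and $K^*\cup T_j$ is Runge by (R2).

Lemma 5.2, applied to a point and the empty list, gives a simple field on $K_j$. Use it to define $V^*$ near $T_j$. Now $V^*$ is simple on $K^*\cup T_j$. It satisfies there $\mathcal C_{j-1}$, the conditions in (3.4), and $\mathrm S(K_{j-1},T_j)$. Lemma 5.2 gives a simple field $V_j$ on $K_j$ with the same conditions. Adding $\mathrm A(K_j,c_j)$ for a large $c_j$, we obtain $\mathcal C_j$. This reduces Theorem 1.1 to Lemmas 5.1 and 5.2.

## 6. Proof of Lemma 5.1

As in [FGS] and [G3], we stretch arcs lying in leaves so that they pass through the new points.

Add to $\mathcal C$ the conditions S for inequivalent points of $Z\cap K$. Choose a small Runge neighbourhood $K^+=\{\rho\le c\}\subset U$ of $K$ containing no new points of $Z$. By Lemma 3.1 we may assume that $V$ is simple on $K^+$ and satisfies there a list $\mathcal C^\varepsilon$ with data in $\operatorname{Int}K^+$. By Sard's theorem we may also assume that $c$ is a regular value of $\rho$ on the leaves through the points of $Z\cap K$. For these points $K^+[z]$ is a compact surface with nonempty smooth boundary.

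For each class which meets $U\setminus K$ choose a short smooth arc in a leaf of $V$, as follows. If the class contains a point $z\in K$, let the arc start at a boundary point of $K^+[z]$, leave $K^+$ transversely, and not return. Otherwise take the arc disjoint from $K^+$, and call it *free*. Make the arcs pairwise disjoint and let $\Lambda$ be their union. By Lemma 2.3, $K^+\cup\Lambda$ is Runge. If the arcs are short, then $V$ is simple on this set and satisfies $\mathcal C^\varepsilon$ there, and different classes correspond to different leaf components.

Let $K^{++}=\{\rho\le c'\}\subset U$, with $c'>c$ so close to $c$ that $K^{++}$ misses the free arcs and meets the other arcs in proper initial subarcs. For each $z\in Z\cap(U\setminus K)$ pick an interior point $q_z\notin K^{++}$ of the arc of its class, these points being distinct. Take small disjoint closed balls $B_z\subset X\setminus K^{++}$ about them, each meeting $\Lambda$ in a subarc. Since a Runge set stays Runge when finitely many points are added, (R1) and (R2) show that $K^{++}\cup\bigcup B_z$ is Runge if the balls are small.

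Define a continuous map $\phi\colon K^{++}\cup\bigcup B_z\cup\Lambda\to U$ as follows. On $K^{++}$ it is the identity. On $B_z$ it is the restriction of a local biholomorphism into $U\setminus K^+$ such that $\phi(q_z)=z$ and $\phi_*V$ has the prescribed jet at $z$. Such a map exists by the flow box theorem. On the rest of $\Lambda$ it takes values in $U\setminus K^+$, which is possible by (R4).

The arcs create no new cycles, so by Lemma 2.3 we can approximate $\phi$ uniformly by a polynomial map to $\mathbb C^m$. Composing with a holomorphic retraction of a neighbourhood of $X$ onto $X$, we obtain a holomorphic map $\Phi$ to $X$ close to $\phi$.

Add a generic small affine map to the polynomial map. Singular differentials have real codimension $2$, and the diagonal of $X\times X$ has real codimension at least $4$. So by Sard's theorem $d\Phi$ becomes invertible along $\Lambda$, and $\Phi$ becomes injective on $\Lambda$. Near $K^+$ the map $\Phi$ is close to the identity, and it sends the rest of $\Lambda$ away from $\Phi(K^+)$. Hence $\Phi$ is biholomorphic near $K^+\cup\Lambda$.

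Finally, replace $\Phi$ by $\theta^{-1}\circ\Phi$, with $\theta$ from Lemma 2.4, so that $\Phi$ agrees with $\phi$ to high order at the points $q_z$, at the points of $Z\cap K$, and at the points occurring in the conditions L of $\mathcal C$. Put
$$K^*=\Phi(K^+\cup\Lambda),\qquad V^*=\Phi_*V.$$
The set $K^*$ is Runge by (R3) and Lemma 2.3. If the approximation is close, then $K\cup(Z\cap U)\subset K^*\subset U$, and $V^*$ is close to $V$ on $K$. By construction $V^*$ is simple on $K^*$, fits $Z$, and satisfies the conditions L and J of $\mathcal C$. The conditions A and S hold by (3.1). ∎

## 7. Proof of Lemma 5.2

We pass from $K$ to $K'$ by adding finitely many small caps. Call $w\in\mathcal O(X)$ a *cutting function* for a compact set $S\subset X$ if there are $u\in\mathcal O(X)$, $v\in\mathcal O(X)^{n-2}$ and an open set $P\subset X$ such that

(a) $(u,v,w)$ maps $P$ biholomorphically onto the polydisc of radius $10$ about the origin,

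(b) $|u|<1$ on $S$, and $S\cap\{\Re w\ge0\}$ lies in the part $P_1$ of $P$ corresponding to the open unit polydisc,

(c) some $n$ holomorphic vector fields on $X$ span the tangent space at every point of $P$.

If $n=2$ there is no $v$. In these coordinates we use the maximum norm. A cutting function for $S$ is also one for every compact set in a small neighbourhood of $S$.

**LEMMA 7.1** *Let $\emptyset\ne E\subset S_0$ be Runge sets and let $O$ be a neighbourhood of $E$. There are $w_1,\dots,w_k\in\mathcal O(X)$, with $\Re w_i<0$ on $E$, such that if $S_i=S_{i-1}\cap\{\Re w_i\le0\}$, then $w_i$ is a cutting function for $S_{i-1}$ and $S_k\subset O$.*

**Proof** Consider all sets obtainable from $S_0$ by finitely many such cuts. This family is closed under finite intersections, since sequences of cuts can be concatenated. Let $S$ be the intersection of all its members. By compactness, every neighbourhood of $S$ contains a member, so it suffices to show that $S=E$.

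Suppose that $S\neq E$. We find a cutting function $w$ for $S$ with $\Re w<0$ on $E$ and $\Re w>0$ at a point of $S$. This is a contradiction, because $w$ is also a cutting function for some member of the family.

Since $E$ is Runge, there is an $f\in\mathcal O(X)$ with $\max_S\Re f>\max_E\Re f$. For almost every linear function $l$ on $\mathbb C^m$ the critical points of $f+l$ on $X$ are nondegenerate. Also, the convex function $l\mapsto\max_S\Re(f+l)$ is differentiable almost everywhere, and where it is differentiable the maximum is attained at only one point. So we may assume that $\Re f|_S$ has a single maximum point $p\notin E$, that $f(p)=0$, and that $p$ is either a regular point or a nondegenerate critical point of $f$.

In the second case $f=\sum\zeta_i^2$ in local coordinates at $p$. Take $h\in\mathcal O(X)$ with $h=\zeta_1+O(|\zeta|^2)$. For small $\varepsilon>0$ the function $f+\varepsilon h$ has exactly one critical point near $p$, with critical value $-\varepsilon^2/4+O(\varepsilon^3)$. The maximum of its real part on $S$ is nonnegative and is attained only near $p$, hence only at regular points. After adding another small linear function, and renaming, we may therefore assume that $df(p)\ne0$.

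Choose global functions $u_0,v$ vanishing at $p$. After scaling them, we may assume that $(u_0,v,f)$ maps a neighbourhood of $p$ satisfying (c) biholomorphically onto $\{|u_0|<20,\ |v|<10,\ |f|<r\}$. For large $\lambda>0$ the function $u=u_0e^{\lambda f}$ satisfies $|u|<1$ on $S$. Take $\mu>11/r$ so large that $|e^{\lambda f}|>1/2$ where $|f|<11/\mu$. Then $w=\mu f+\varepsilon$ has the required properties for small $\varepsilon>0$. ∎

The next lemma is the main step of the paper. It is proved in Section 8.

**LEMMA 7.2** *Let $w$ be a cutting function for a Runge set $K'$, put $K=K'\cap\{\Re w\le0\}$, and let $E_0\subset K\cap\{\Re w<0\}$ be Runge. Let $V$ be simple on $K$ and let $(V,K)$ satisfy finitely many conditions A and S with data in $E_0$. There is a field $V'$, simple on $K'$ and arbitrarily close to $V$ on $E_0$, such that $(V',K')$ satisfies the same conditions.*

We turn to Lemma 5.2. By Lemma 3.1 there is a Runge neighbourhood $K^+\subset\operatorname{Int}K'$ of $K$ such that $V$ is simple, and satisfies a list $\mathcal C^\varepsilon$ with data in $\operatorname{Int}K^+$, on every Runge set in some neighbourhood $O$ of $K^+$.

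Let $S_0$ be a Runge neighbourhood of $K'$ and apply Lemma 7.1 with $E=K^+$. The sets $S_i$ are Runge. Use Lemma 7.2 to pass from $S_k$ to $S_{k-1}$, and so on up to $S_0$. This gives a field $V''$ which is simple on $S_0$, satisfies $\mathcal C^\varepsilon$ there, and is as close to $V$ on $K^+$ as we wish.

It remains to restore the conditions L and J. Let $F$ be the finite set of points occurring in them. For each $K[x]$ meeting $F$, take a small leaf disc of $V$ around it and a lift $\varphi$ of this disc to a leaf of $V''$. For $z\in F\cap K[x]$, the flow box theorem gives a biholomorphism $\theta_z$ near $z$ such that $\theta_z(z)=\varphi(z)$ and $\theta_z^*V''=V$, and such that $\theta_z$ tends to the identity as $V''\to V$.

By Lemma 2.4 there is a map $\theta$, close to the identity on a large compact set, which agrees with $\theta_z$ to high order at each $z\in F$. The field $V'=\theta^*V''$ is simple on $\theta^{-1}(S_0)\supset K'$ and satisfies the conditions J. The maps $\theta^{-1}\circ\varphi$ carry the paths in the conditions L to nearby leaf paths with the same endpoints. The conditions A and S hold by (3.1). ∎

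## 8. Proof of Lemma 7.2

We pull the foliation back by the shear $u\mapsto u+e^{Nw}$ with $N$ large. Automorphisms close to the identity on one side of a real hyperplane were used in [AGL] and [G3] to move a curve off an obstacle. Here the rapid oscillation of $e^{Nw}$ along $\Re w=0$ cuts all the leaves at once. To apply the shear in $X$, we first extend the foliation to an abstract manifold in which $u$ ranges over all of $\mathbb C$.

**Step 1. Preparing $V$.** By Lemma 3.1 we may replace $V$ by any field close to it on a neighbourhood of $K$. So assume that $V$ is holomorphic on $X$.

By (c) and Cramer's rule there are global fields $\xi_1,\dots,\xi_n$ which equal $h\,\partial_u,\dots,h\,\partial_w$ on $P$, where $h$ has no zeros on $P$. Since $|u|<1$ on $K$, we may replace $V$ by $V+u^d\xi_n$ with $d$ large. Given $\delta>0$, we thus arrange that
$$Vw\ne0\ \text{ and }\ \Big|\frac{V}{Vw}-\partial_w\Big|<\delta\quad\text{on }\{2\le|u|\le9,\ |v|\le9,\ |w|\le9\}\subset P.\tag{8.1}$$
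Here $\delta$ is a small constant, determined by Step 2.

Next add $\sum p_i(u,v,w)\xi_i$, where the $p_i$ are generic small polynomials of degree at most $n$. This preserves (8.1) and gives

(8.2) $V$ has no zeros on $P\cap\{\Re w=0\}$, and $w$ is not constant on any open piece of a leaf in $P$.

Indeed, these perturbations realize all $n$-jets of fields at each point of $P$. The jets with $\Re w=0$ and $V=0$ form a set of real codimension $2n+1$. The jets with $V\ne0$ and
$$Vw=V^2w=\dots=V^{n+1}w=0$$
form a set of complex codimension $n+1$. This is because the only term of top order in $V^jw$ is the $(j-1)$-st derivative of the component $Vw$ in the direction of $V$. By Sard's theorem the jets of a generic perturbation miss both sets.

**Step 2. Extending the foliation in the $u$-direction.** Choose $0<\eta<1$ with
$$K'\cap\{\Re w\ge-\eta\}\subset P_1,\qquad E_0\subset\{\Re w<-\eta\}.$$
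Put $\Omega=\{w\in\mathbb C:|w|<2,\ \Re w>-\eta\}$. In this step write $z=(u,v)$.

Let $3<|u|<8$, $|v|<8$ and $w\in\Omega$. Follow the leaf through $(z,w)$ over the segment from $w$ to $0$. By (8.1) we arrive at a point $(z+g(z,w),0)$, where $g$ is holomorphic and $|g|\le2\delta$. The map $z+g$ is locally constant on the leaves.

Put
$$G_+=\{|u|<7,\ |v|<7\}\times\Omega,\qquad G_-=\{|u|>4,\ |v|<7\}\times\Omega.$$
Laurent expansion in $u$ writes each bounded holomorphic map $\psi$ on $G_+\cap G_-$ as $\pi_+\psi+\pi_-\psi$, where $\pi_\pm\psi$ is holomorphic on $G_\pm$. The operators $\pi_\pm$ are bounded in the sup norms by an absolute constant. For small $\delta$, the Cauchy estimates show that
$$a\mapsto-\pi_+\big[g(z+a(z,w),w)\big]$$
is a contraction of the closed ball of radius $1/2$ in $H^\infty(G_+,\mathbb C^{n-1})$. Let $a$ be its fixed point and put $b=\pi_-[g(z+a,w)]$. Then $a$ and $b$ are $O(\delta)$, and
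$$z+a+g(z+a,w)=z+b\quad\text{on }G_+\cap G_-.\tag{8.3}$$

For small $\delta$ the map $(z,w)\mapsto(z+a,w)$ embeds $Y_0=\{|u|<6,\ |v|<6\}\times\Omega$ into $P$. *From now on we identify $Y_0$ with its image in $X$, and $u,v$ denote the coordinates of $Y_0$.* The function $w$ is unchanged. The set $P_1\cap\{\Re w>-\eta\}$ lies in $Y_0\cap\{|u|<2,\ |v|<2\}$. Put
$$Y=\mathbb C\times\{|v|<6\}\times\Omega\supset Y_0,\qquad Y_\infty=Y\cap\{|u|>5\}.$$

On $Y_\infty$ the $z$-derivative of $b$ is small. So there is a unique holomorphic field $V_\infty$ on $Y_\infty$ which annihilates $z+b$ and satisfies $V_\infty w=1$. Solving $z+b(z,w)=\text{const}$ for $z$ by contraction, we see that

(8.4) every point of $Y$ with $|u|\ge6$, $|v|\le2$ lies on a leaf of $V_\infty$ which is a graph over $\Omega$.

By (8.3), $V=(Vw)V_\infty$ on $Y_0\cap Y_\infty$. There we can write $Vw=u^ke^{g_0+g_\infty}$, where $k\in\mathbb Z$, $g_0\in\mathcal O(Y_0)$ and $g_\infty\in\mathcal O(Y_\infty)$. So $e^{-g_0}V$ and $u^ke^{g_\infty}V_\infty$ together define a holomorphic field $\widetilde V$ on $Y$.

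Let $O\subset X$ be an open neighbourhood of $K'$ with $O\cap\{\Re w\ge-\eta\}\subset P_1$. Glue $O$ and $Y$ along $O\cap\{\Re w>-\eta\}$ to form a complex manifold $M$. It is Hausdorff, since $w$ separates points of $M\setminus Y$ from points of $Y$. The fields $V$ and $\widetilde V$ define a foliation of $M$, possibly singular. Put $H=Y\cap\{\Re w=0\}$. The singular set is closed and, by (8.2), it misses $K\cup H\cup Y_\infty$. Also, $w$ is not constant on any open piece of a leaf in $Y$.

**Step 3. The shear.** Consider the automorphisms
$$\Psi_N(u,v,w)=(u+e^{Nw},v,w)$$
of $Y$. Put $A=K'\cap\{\Re w\le-\eta/3\}$ and $B=K'\cap\{\Re w\ge-2\eta/3\}$. Near $A\cap B$ the maps $\Psi_N$ converge to the identity, so Lemma 2.2 gives maps $\alpha_N$ and $\beta_N$.

Fix a sufficiently small Stein neighbourhood $W\subset\subset O$ of $K'$, and put
$$W_A=W\cap\{\Re w<-\eta/3\},\qquad W_B=W\cap\{\Re w>-2\eta/3\}.$$
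For large $N$ define $\Theta_N\colon W\to M$ by
$$\Theta_N=\alpha_N\ \text{ on }W_A,\qquad\Theta_N=\Psi_N\circ\beta_N\ \text{ on }W_B.$$
This map is injective on $W_A$ and on $W_B$. Since $w\circ\Theta_N\to w$ uniformly, it is injective on $W$ for large $N$. It converges to the identity locally uniformly on $W\cap\{\Re w<0\}$.

Put $S_N=\Theta_N(K')$. For large $N$ the definition gives the following.

(8.5) On $S_N\cap Y$ we have $|v|<2$ and $|w|<1$. On $S_N\cap Y_\infty$ we have $\Re w>0$.

(8.6) The sets $S_N\setminus(Y\cap\{|u|\ge6\})$ lie in a fixed compact subset of $M$. Every limit point in $M$ of a sequence $y_N\in S_N$ belongs to $K\cup H$.

For the last claim, note that $u\circ\Theta_N\to\infty$ locally uniformly where $\Re w>0$. It follows that $S_N$ misses the singular set for large $N$.

**Step 4. The leaves are cut.** We first prove

(8.7) each $y\in H\setminus K$ has a neighbourhood $Q$ such that, for large $N$, the oscillation of $w$ on every connected subset of $S_N\cap Q$ is at most $C/N$, with $C$ independent of $N$.

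Write $y=(u_0,v_0,w_0)$ and put $T=\{t\in\mathbb C:(u_0-t,v_0,w_0)\in K'\}$. This is a compact set which does not contain $0$. Its complement is connected, by the maximum principle and because $K'$ is Runge. So there is a bounded continuous branch of the logarithm on a neighbourhood of $T$.

If $(u,v,w)\in S_N$ is near $y$, then $(u-e^{Nw},v,w)\in\beta_N(B)$. By compactness, if $Q$ is small and $N$ is large, then $e^{Nw}$ lies in the chosen neighbourhood of $T$ at all points of $S_N\cap Q$. The continuous function $Nw-\log(e^{Nw})$ takes values in $2\pi i\mathbb Z$, so it is constant on connected sets. This proves (8.7).

Now take any sequence $N\to\infty$ and any leaf components $\Gamma_N=S_N[y_N]$. We claim that, along a subsequence, one of the following holds.

(I) Each $\Gamma_N$ lies in the interior of a leaf disc contained in $\{\Re w\ge-\eta/4\}$.

(II) The sets $\Gamma_N$ tend into $K$.

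Suppose first that $\Gamma_N$ contains a point of $Y$ with $|u|\ge6$. By (8.4) and (8.5) this point lies on a graph over $\Omega$ in $Y_\infty$. The part of this graph over $\{|w|\le3/2,\ \Re w\ge-\eta/4\}$ is a leaf disc, and its boundary misses $S_N$ by (8.5). So $\Gamma_N$ is as in (I).

We may therefore assume that the $\Gamma_N$ lie in a fixed compact set. If (II) fails, then by (8.6) we may assume that $y_N\to y\in H\setminus K$. Take $Q$ as in (8.7). Choose a small disc $D\subset\operatorname{Int}Q\cap\{\Re w>-\eta/4\}$ about $y$ in its leaf such that $w\ne w(y)$ on $bD$. In a flow box at $y$ there are parallel leaf discs $D_N\ni y_N$ converging to $D$. By (8.7), for large $N$ the component of $S_N\cap D_N$ containing $y_N$ cannot reach $bD_N$. Hence it equals $\Gamma_N$, and (I) holds. The claim is proved.

Fix Runge sets $Q_1,Q_2$ with $K'\subset\operatorname{Int}Q_1$, $Q_1\subset\operatorname{Int}Q_2$ and $Q_2\subset W$. The claim and Lemma 2.5(i) imply, by contradiction, that

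(8.8) for large $N$, every $S_N[y]$ lies in the interior of a leaf disc $D$ with $D\cap\{\Re w\le-\eta/2\}\subset Q_1$.

**Step 5. The pulled back foliation is simple.** The discs in (8.8) need not lie in $\Theta_N(W)$. To shrink them by (2.1), we show that $S_N[y]$ does not separate $\operatorname{Int}D$ when $N$ is large.

Suppose that $G$ is a component of $\operatorname{Int}D\setminus S_N[y]$ which is relatively compact in $\operatorname{Int}D$. Put $G'=G\cap\{\Re w>-\eta/2\}$. Each boundary point of $G'$ lies in $S_N\cap\{\Re w\ge-\eta/2\}$ or in $Q_1\cap\{\Re w=-\eta/2\}$. For large $N$ the map $\Psi_N^{-1}$ sends both of these sets into $Q_2\cap Y$, where $|u|<2$.

The maximum principle for $u$ gives $\Psi_N^{-1}(G')\subset Y_0\subset X$. Since $Q_2$ is Runge, it follows that $\Psi_N^{-1}(G')\subset Q_2$. For large $N$ we have
$$Q_2\cap\{\Re w\ge-\eta/2\}\subset\beta_N(W_B),\qquad Q_2\cap\{\Re w\le-\eta/2\}\subset\alpha_N(W_A).$$
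Hence $\overline G\subset\Theta_N(W)$. The holomorphic map $\Theta_N^{-1}$ takes $bG$ into the Runge set $K'$, so it takes $G$ into $K'$. Thus $G\subset S_N[y]$, a contradiction. None of the bounds on $N$ depends on $y$ or $D$.

By (2.1), each $S_N[y]$ lies in the interior of a leaf disc in $\Theta_N(W)$. So the foliation pulled back by $\Theta_N$ is nonsingular near $K'$, and each of its components $K'[x]$ lies in the interior of a leaf disc.

**Step 6. The conditions and the vector field.** Suppose that one of the given conditions fails on $K'$ for the pulled back foliation, for infinitely many $N$. The components responsible meet $E_0$. Since $\Theta_N$ tends to the identity with its derivatives near $E_0$, their images $\Gamma_N$ cannot satisfy (I). So (II) holds along a subsequence. By Lemma 2.5(ii) or (iii) the same condition fails for $(V,K)$, a contradiction.

Finally, fix a large $N$. On $W_A\cap W_B$ we have $\Theta_N^*V=e^{g_0\circ\Theta_N}\,\Theta_N^*\widetilde V$. Since $W$ is Stein, we can write $g_0\circ\Theta_N=g_B-g_A$ with $g_A\in\mathcal O(W_A)$ and $g_B\in\mathcal O(W_B)$. By (R1), after subtracting the same global function from both, we may assume that $g_A$ is as small as we wish on $E_0$. Put
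$$V'=e^{g_A}\Theta_N^*V\ \text{ on }W_A,\qquad V'=e^{g_B}\Theta_N^*\widetilde V\ \text{ on }W_B.$$
This field defines the pulled back foliation and is close to $V$ on $E_0$. This proves Lemma 7.2, and with it Theorem 1.1. ∎

## 9. Proof of Theorem 1.2

Let $n=2$. Repeat the proof with functions $f$ without critical points in place of fields without zeros. The leaves are the components of the level sets, the conditions J refer to jets of $f$, and $\Phi_*f$ means $f\circ\Phi^{-1}$. Leaf discs lift to level curves of nearby functions, so Lemmas 2.5 and 3.1 remain valid. All arguments which concern only the foliation are unchanged. The vector field itself was used at the following places.

*Section 6.* Near each free arc add a constant to $f$, so that its value on the arc is the value prescribed for its class. The other arcs already carry the correct values. Two noncritical germs with the same value differ by a local biholomorphism, which provides $\phi$ on $B_z$.

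*Section 7.* Choose the lift $\varphi$ in the level set $\{f''=f(x)\}$, and choose $\theta_z$ so that $f''\circ\theta_z=f$.

*Section 8, Step 1.* Approximate $f$ by a global function, add $u^d$ with $d$ large, and then add a generic small linear function of $(u,w)$. The gradient maps $P\cap\{\Re w=0\}$ to a null set in $\mathbb C^2$, so the new $f$ has no critical points on this hypersurface. On the compact set in (8.1), $f/u^d$ is close to $1$. Hence $f=(u+g)^d$ there, with $|g|<\delta$. In particular $f(\cdot,w)$ is nonconstant for each $w\in\Omega$, which gives the second part of (8.2) wherever it is used.

*Section 8, Step 2.* Use this function $g$. By (8.3), $f=(u+b)^d$ on $Y_0\cap Y_\infty$. This formula extends $f$ holomorphically to $Y$, and so to $M$, with no critical points in $Y_\infty$.

*Section 8, Step 6.* Put $f'=f\circ\Theta_N$.

Sections 4 and 5 now yield the required function. ∎
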